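\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ci}{c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathcal{L}_{(p)}}

\begin{document}

\title{\textbf{Commensurability zeta functions of unipotent groups\\ as cone integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bou-Rabee and Studenmund proved that the local commensurability zeta functions of a unipotent algebraic $\Z$-group are rational in $p^{-s}$, with degrees bounded independently of $p$. We give a simpler proof. Instead of finding a basis for the intersection of two lattices, we average over all triangular tuples of its elements. The overcount is an explicit factor that does not depend on the lattices. What remains is the integral of a monomial over a compact set defined by finitely many divisibility conditions. This formula holds at every prime, so the proof needs neither model theory nor a separate argument for convergence.
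\end{abstract}
\vskip.1in
{\small{\bf keywords:} \emph{commensurability growth, nilpotent groups, zeta functions, cone integrals}}

\section{Introduction}

Let $G$ be a unipotent algebraic $\Z$-group of dimension $n\geq 1$, and put $\Gamma=G(\Z)$. One measures how far apart two subgroups of a group are by their \emph{commensurability index}
\[
\ci(\Delta_1,\Delta_2)=[\Delta_1:\Delta_1\cap\Delta_2]\,[\Delta_2:\Delta_1\cap\Delta_2].
\]
The \emph{arithmetic lattices} of $G$ are the subgroups $\Delta\leq G(\R)$ for which $\ci(\Gamma,\Delta)$ is finite. K.~Bou-Rabee and D.~Studenmund \cite{BS} counted them according to this index, extending the work of F.~Grunewald, D.~Segal and G.~C.~Smith \cite{GSS} on the finite-index subgroups of $\Gamma$. The purpose of this note is to give a simpler proof of their main theorem.

\subsection{The setting}

For a prime $p$, let $\Lp$ be the set of subgroups $\Delta\leq G(\R)$ with $\ci(\Gamma,\Delta)\in\{1,p,p^2,\dots\}$. The \emph{local commensurability zeta function} of $G$ at $p$ is
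\[
\zeta_{G,p}(s)=\sum_{\Delta\in\Lp}\ci(\Gamma,\Delta)^{-s}.
\]
Summing over all arithmetic lattices gives the global function $\zeta_G(s)$. For now we regard these as sums of positive terms, with $s$ real. Their convergence is not assumed.

\subsection{The main results}

The theorem in question is \cite[Theorem 1.3]{BS}.

\begin{theorem}[Bou-Rabee--Studenmund]\label{thm:main}
For every prime $p$, the series $\zeta_{G,p}(s)$ is a rational function of $p^{-s}$. The degrees of its numerator and denominator are at most a constant that depends only on $G$.
\end{theorem}

We deduce it in \S\ref{sec:integral} from the following formula. Here $B=(b_{ij})$ and $C=(c_{ij})$ are lower-triangular $n\times n$ matrices, and $D=\det B\det C$.

\begin{theorem}\label{thm:formula}
There are an integer $N\geq0$ and nonzero polynomials $F_1,\dots,F_l$ over $\Q$ in the entries of $B$ and $C$ such that, for every prime $p$ and every real $s>n$,
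\[
\zeta_{G,p}(s)=\frac{\prod_{j=0}^{n-1}(1-p^{j-2s})}{(1-p^{-1})^{2n}}
\int_{V_p}\ \prod_{i=1}^n|b_{ii}|^{s-(n+1-i)}\,|c_{ii}|^{s-i}\ dB\,dC,
\]
where $V_p$ is the set of pairs $(B,C)$ with entries in $\Z_p$ such that $|F_k(B,C)|\leq|D|^N$ for all $k$.
\end{theorem}

The proof in \cite{BS} encodes $\Delta$ by two bases, one for $\Delta$ and one for $\Gamma\cap\Delta$. The second is singled out by a maximality condition. The resulting domain of integration is unbounded and is described with quantifiers. That proof therefore uses Macintyre's theorem on definable integrals \cite{Mac}. It also needs a separate argument for convergence, based on estimates for groups of roots and on subgroup growth in free nilpotent groups.

Two observations remove these steps. First, we do not need a basis of $\Gamma\cap\Delta$. Averaging over \emph{all} triangular tuples of its elements multiplies every term of the zeta function by the same factor. Second, such a tuple has integral coordinates $B$ with respect to $\Gamma$ and integral coordinates $C$ with respect to a basis of $\Delta$, and the pair $(B,C)$ determines that basis. Taking $(B,C)$ as the variable makes the domain and the integrand bounded.

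Apart from Mal'cev coordinates, the proof of Theorem~\ref{thm:formula} is self-contained. To pass to Theorem~\ref{thm:main} we quote the rationality of \emph{cone integrals}, as established by M.~du Sautoy and F.~Grunewald \cite{dSG} using resolution of singularities (Theorem~\ref{thm:cone} below). This is a bounded, quantifier-free special case of the rationality theorem used in \cite{BS}.

Counting subgroups by integrating over their good bases is the method of \cite{GSS}. Its extension to $G(\Q_p)$ and the correspondence in Lemma~\ref{lem:corr} are due to \cite{BS}, where the matrix $C$ also appears in an index computation. D.~Sulca \cite{Su} worked directly in Mal'cev coordinates to write subgroup zeta functions as cone integrals at all primes. The averaging is a noncommutative form of the classical device of summing over all fractions instead of reduced ones, recalled in \S\ref{sec:one}. The integral in Lemma~\ref{lem:avg} is the familiar one that counts subgroups of $\Z_p^n$, and Lemma~\ref{lem:cone} uses P\'olya's description of integer-valued polynomials. To our knowledge, the two observations above and Theorem~\ref{thm:formula} are new.

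\subsubsection*{\emph{Notation}}

$|\cdot|$ is the $p$-adic absolute value.\\
$\nu$ is Haar measure on $\Q_p^n$, with $\nu(\Z_p^n)=1$. The measures $dA$, $dB$, $dC$ on lower-triangular matrices are normalized in the same way.\\
$g_j$ is the $j$th coordinate of a vector $g$, and $g_{>j}=(g_{j+1},\dots,g_n)$.\\
$A_i$ is the $i$th row of a matrix $A=(a_{ij})$.\\
$T$ is the set of invertible lower-triangular $n\times n$ matrices over $\Q_p$.\\
$T(H)$ is the set of matrices in $T$ all of whose rows lie in $H\subseteq\Q_p^n$.

\section{The 1-dimensional case}\label{sec:one}

This section is only motivation. For the additive group, the arithmetic lattices are the groups $\Delta=a\Z$ with $a$ a positive rational number. If $a=b_0/c_0$ in lowest terms, then $\ci(\Z,\Delta)=b_0c_0$. Every pair $(b,c)$ of positive integers is uniquely of the form $(kb_0,kc_0)$ with $b_0,c_0$ coprime. Hence
\[
\zeta(2s)\,\zeta_G(s)=\sum_{b,c\geq1}(bc)^{-s}=\zeta(s)^2,
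\]
which is \cite[Proposition 1.1]{BS}.

In this sum $b$ is an arbitrary positive element of $\Z\cap\Delta$, not necessarily a generator. The integer $c$ is its coordinate with respect to the basis $a$ of $\Delta$, and the equation $b=ca$ recovers $a$. Below, $a$, $b$ and $c$ become triangular matrices.

\section{Unipotent algebraic groups}

Choose $x_1,\dots,x_n\in\Gamma$ so that the subgroups $\langle x_1,\dots,x_j\rangle$ form a central series of $\Gamma$ with infinite cyclic factors. We use the following classical facts of Mal'cev and Hall; see \cite[Chapter 6]{Se} and \cite[Theorem 6.5]{Ha}. The group $G(\R)$ is nilpotent, and each of its elements has a unique $k$th root for every $k\geq1$. The map $g\mapsto x_1^{g_1}\cdots x_n^{g_n}$ identifies $\Q^n$ with $G(\Q)$ and $\Z^n$ with $\Gamma$. In these coordinates, products and rational powers are given by polynomials over $\Q$. Since $x_j$ is central in $\Gamma$ modulo $\langle x_1,\dots,x_{j-1}\rangle$, these polynomials have the shape
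\begin{equation}\label{eq:hall}
(gh)_j=g_j+h_j+P_j(g_{>j},h_{>j}),\qquad (g^t)_j=tg_j+Q_j(t,g_{>j}),
\end{equation}
with $P_j(0,0)=Q_j(t,0)=0$.

\subsection{Passing to the $p$-adic group}

Fix a prime $p$. The formulas \eqref{eq:hall} make $U=\Q_p^n$ a topological group with powers $g^t$ for $t\in\Q_p$, because the group axioms and the laws of exponents are polynomial identities. By continuity, a closed subgroup contains all $\Z_p$-powers of its elements.

The polynomials $P_j,Q_j$ take integer values at integer points. By continuity they preserve $\Z_\ell$ for every prime $\ell$, and so they also preserve $\Z[1/p]$. Therefore
\[
K=\Z_p^n\qquad\text{and}\qquad\Lambda=\Z[1/p]^n
\]
are subgroups of $U$. The first is compact and open, the second is dense and closed under taking $p$th roots, and $K\cap\Lambda=\Gamma$.

Let $U_i=\{g\in U:g_{>i}=0\}$, with $U_0$ trivial. By \eqref{eq:hall}, $U_i$ is a subgroup closed under powers, and $g\mapsto g_i$ is a homomorphism $U_i\to\Q_p$ with kernel $U_{i-1}$ that respects powers. The rows of a matrix $A\in T$ are elements $A_i\in U_i\setminus U_{i-1}$. We define
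\[
\phi_A:U\to U,\qquad \phi_A(u)=A_1^{u_1}\cdots A_n^{u_n}.
\]

Call a self-map $f$ of $U_i=\Q_p^i$ \emph{triangular with diagonal} $(d_1,\dots,d_i)$ if each $d_j$ is nonzero and $f(u)_j-d_ju_j$ is a polynomial in $u_{>j}$. Such a map is inverted by back substitution, dividing only by the $d_j$. It is therefore a homeomorphism, and by Fubini's theorem it multiplies additive Haar measure by $|d_1\cdots d_i|$.

\begin{lemma}\label{lem:tri}
The following self-maps of $U_i$ are triangular:
\begin{enumerate}
\item $g\mapsto wg^t$, for $w\in U_i$ and $t\neq0$, with diagonal $(t,\dots,t)$;
\item the restriction of $\phi_A$, for $A\in T$, with diagonal $(a_{11},\dots,a_{ii})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate from \eqref{eq:hall}. For Item 2, write $\phi_A(u)=yz$, where $y$ is the product of the first $j$ factors. Then $y\in U_j$ and $y_j=a_{jj}u_j$, while $z$ is a polynomial in $u_{>j}$. So $\phi_A(u)_j=a_{jj}u_j+z_j+P_j(0,z_{>j})$.
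\end{proof}

In particular $\nu$ is left-invariant on $U$, and $\phi_A(K)$ is a compact open set of measure $|\det A|$.

\begin{definition}
A matrix $A\in T$ is \emph{good} if $\phi_A(K)$ is a subgroup of $U$. We then call $A$ a \emph{good basis} for that subgroup.
\end{definition}

\begin{lemma}\label{lem:basis}
Every compact open subgroup $H\leq U$ has a good basis.
\end{lemma}

\begin{proof}
The $i$th coordinates of the elements of $H\cap U_i$ form a compact open subgroup of $\Q_p$. Choose $A_i\in H\cap U_i$ so that this subgroup is $a_{ii}\Z_p$. Then $A\in T$ and $\phi_A(K)\subseteq H$. If $g\in H\cap U_i$, then $t=g_i/a_{ii}$ lies in $\Z_p$ and $gA_i^{-t}\in H\cap U_{i-1}$. Induction on $i$ gives $g\in A_1^{\Z_p}\cdots A_i^{\Z_p}$, so $H=\phi_A(K)$.
\end{proof}

\begin{lemma}\label{lem:corr}
The map $H\mapsto H\cap\Lambda$ is a bijection from the compact open subgroups of $U$ onto $\Lp$, and
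\[
\ci(\Gamma,H\cap\Lambda)=\nu(H)/\nu(H\cap K)^2.
\]
\end{lemma}

\begin{proof}
Since $\Lambda$ is dense, $H\mapsto H\cap\Lambda$ is a bijection from the open subgroups of $U$ to those of $\Lambda$, with closure as its inverse. It preserves intersections. It also preserves indices, because every coset of an open subgroup meets $\Lambda$. So $\ci(\Gamma,H\cap\Lambda)=\ci(K,H)$. This is finite exactly when $H$ is compact. In that case it equals $\nu(H)/\nu(H\cap K)^2$, which is a power of $p$ by Lemma~\ref{lem:basis}.

It remains to see that each $\Delta\in\Lp$ is an open subgroup of $\Lambda$. Put $q=\ci(\Gamma,\Delta)$. In a nilpotent group every subgroup is subnormal, so a subgroup of index dividing $q$ contains all $q$th powers. Apply this to $\Gamma\cap\Delta$ inside $\Delta$ and inside $\Gamma$. First, every element of $\Delta$ is a $q$th root of an element of $\Gamma$, so $\Delta\subseteq\Lambda$. Second, $\Delta$ contains each $x_i^q$, so it contains $(q\Z)^n=\Lambda\cap(q\Z_p)^n$ and is open.
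\end{proof}

\subsection{The integral formula and the proof of Theorem \ref{thm:main}}\label{sec:integral}

For $A,C\in T$, let $C*A\in T$ be the matrix with rows $\phi_A(C_i)$. If $G$ is abelian, this is the ordinary product $CA$. In general, $B=C*A$ means that
\begin{equation}\label{eq:rows}
B_i=wA_i^{c_{ii}},\qquad\text{where } w=A_1^{c_{i1}}\cdots A_{i-1}^{c_{i,i-1}}\in U_{i-1}.
\end{equation}
In particular $b_{ii}=c_{ii}a_{ii}$. Put
\[
\delta(A)=\prod_{i=1}^n|a_{ii}|^{n+1-i},\qquad
\varepsilon(A)=\prod_{i=1}^n|a_{ii}|^{i},\qquad
d^*\!A=\frac{dA}{\delta(A)}.
\]

\begin{lemma}\label{lem:jac}
Let $B=C*A$.
\begin{enumerate}
\item For fixed $A$, the map $C\mapsto B$ is a homeomorphism of $T$, and $d^*\!B=d^*C$.
\item For fixed $C$, the map $A\mapsto B$ is a homeomorphism of $T$, and $d^*\!B=\dfrac{\varepsilon(C)}{\delta(C)}\,d^*\!A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first map acts on row $i$ by $\phi_A|_{U_i}$. Lemma~\ref{lem:tri}(2) gives
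\[
dB=\prod_i|a_{11}\cdots a_{ii}|\,dC=\delta(A)\,dC.
\]
The second acts on row $i$ by \eqref{eq:rows}, where $w$ involves only the earlier rows of $A$. Working row by row, Lemma~\ref{lem:tri}(1) and Fubini's theorem give $dB=\varepsilon(C)\,dA$. In both cases, divide by $\delta(B)=\delta(C)\delta(A)$.
\end{proof}

The next lemma recovers the measure of a subgroup from an average over its elements. Set
\[
\gamma(s)=\prod_{j=0}^{n-1}\frac{1-p^{-1}}{1-p^{j-s}}.
\]

\begin{lemma}\label{lem:avg}
Let $H\leq U$ be a compact open subgroup.
\begin{enumerate}
\item For $s>n-1$ we have $\displaystyle\int_{T(H)}|\det B|^s\,d^*\!B=\gamma(s)\,\nu(H)^s$.
\item The good bases for $H$ form an open subset of $T$ of $d^*$-measure $(1-p^{-1})^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a good basis $A$ for $H$. The substitution $B=C*A$ carries $T(K)$ onto $T(H)$, preserves $d^*$, and gives $|\det B|=|\det C|\,\nu(H)$. The integral in Item 1 is therefore
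\[
\nu(H)^s\prod_{i=1}^n\int_{\Z_p}|c|^{s-(n+1-i)}\,dc=\nu(H)^s\,\gamma(s).
\]

A good basis for $H$ has its rows in $H$. For any $B\in T(H)$, the set $\phi_B(K)$ is a compact subset of $H$ of measure $|\det B|$. Its complement in $H$ is open, so it equals $H$ exactly when $|\det B|=\nu(H)$, that is, when every $c_{ii}$ is a unit. These $C\in T(K)$ form an open set of $d^*$-measure $(1-p^{-1})^n$.
\end{proof}

For $B,C\in T$, let $C\backslash B$ be the unique $A\in T$ with $C*A=B$, given by Lemma~\ref{lem:jac}(2). Put
\[
W_p=\{(B,C)\in T(K)\times T(K):\ C\backslash B\text{ is good}\}.
\]

\begin{proposition}\label{prop:int}
For real $s>n$,
\[
(1-p^{-1})^n\,\gamma(2s)\,\zeta_{G,p}(s)=\int_{W_p}|\det B\det C|^s\,\frac{dB\,dC}{\delta(B)\,\varepsilon(C)}.
\]
\end{proposition}

\begin{proof}
All terms are nonnegative, so we may reorder sums and integrals freely. By Lemma~\ref{lem:corr}, the left side is
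\[
\sum_H\ (1-p^{-1})^n\nu(H)^{-s}\cdot\gamma(2s)\,\nu(H\cap K)^{2s},
\]
summed over the compact open subgroups $H\leq U$. The sum is countable, since the good bases of different $H$ form disjoint nonempty open subsets of $T$. Apply Lemma~\ref{lem:avg}(2) to $H$ and Lemma~\ref{lem:avg}(1) to $H\cap K$. The sum becomes
\[
\int_{A\text{ good}}|\det A|^{-s}\int_{T(\phi_A(K))\,\cap\,T(K)}|\det B|^{2s}\,d^*\!B\ d^*\!A.
\]
In the inner integral substitute $B=C*A$. Then $B\in T(\phi_A(K))$ means $C\in T(K)$, and $\det B=\det C\det A$. By Lemma~\ref{lem:jac}(1) we obtain
\[
\iint|\det(C*A)\det C|^s\,d^*C\,d^*\!A,
\]
taken over the pairs $(A,C)$ with $A$ good, $C\in T(K)$ and $C*A\in T(K)$. Now hold $C$ fixed and replace the variable $A$ by $B=C*A$. The domain becomes $W_p$, and by Lemma~\ref{lem:jac}(2) the measure becomes
\[
\frac{\delta(C)}{\varepsilon(C)}\,d^*\!B\,d^*C=\frac{dB\,dC}{\delta(B)\,\varepsilon(C)}.\qedhere
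\]
\end{proof}

It remains to describe $W_p$ by divisibility conditions. Recall that $D=\det B\det C$.

\begin{lemma}\label{lem:cone}
There are $N\geq0$ and nonzero $F_1,\dots,F_l\in\Q[b_{ij},c_{ij}]$, independent of $p$, such that for $B,C\in T$ the matrix $C\backslash B$ is good if and only if $|F_k(B,C)|\leq|D|^N$ for all $k$.
\end{lemma}

\begin{proof}
Let $R=\Q[b_{ij},c_{ij},D^{-1}]$ and $A=C\backslash B$. Solving \eqref{eq:rows} row by row gives $A_i=(w^{-1}B_i)^{1/c_{ii}}$. So the entries of $A$ are given by elements of $R$, as are the inverses $a_{ii}^{-1}=c_{ii}/b_{ii}$. By back substitution, the coordinates of
\[
\psi(u,v)=\phi_A^{-1}\bigl(\phi_A(u)\,\phi_A(v)^{-1}\bigr)
\]
are polynomials over $R$ in the $2n$ variables $y=(u,v)$. They are built from \eqref{eq:hall} alone, so they do not depend on $p$. By the subgroup criterion, $A$ is good if and only if $\psi$ maps $\Z_p^{2n}$ into $\Z_p^n$.

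Expand the coordinates of $\psi$ in the basis of products $\binom{y_1}{m_1}\cdots\binom{y_{2n}}{m_{2n}}$. A polynomial over $\Q_p$ maps $\Z_p^{2n}$ into $\Z_p$ exactly when its coefficients in this basis lie in $\Z_p$. Indeed, the binomials are $\Z_p$-valued, and the coefficients are iterated finite differences of the polynomial at $0$. So $A$ is good if and only if finitely many fixed nonzero elements of $R$ take values in $\Z_p$ at $(B,C)$. Write these elements as $F_1/D^N,\dots,F_l/D^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma~\ref{lem:cone}, the sets $W_p$ and $V_p$ differ only inside the null set $D=0$. Insert the definitions of $\gamma$, $\delta$ and $\varepsilon$ into Proposition~\ref{prop:int}.
\end{proof}

We now state the rationality theorem that we quote. For all but finitely many primes it is \cite[Theorem 1.3]{dSG}. The remaining primes are treated in \cite[\S3]{dSG}; rationality at any single prime goes back to Denef \cite{De}.

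\begin{theorem}[Denef, du Sautoy--Grunewald]\label{thm:cone}
Let $f_0,g_0,\dots,f_l,g_l\in\Q[y_1,\dots,y_m]$ be nonzero. For each prime $p$, the cone integral
\[
Z_p(s)=\int_{\{y\in\Z_p^m\,:\ |g_k(y)|\leq|f_k(y)|\text{ for }1\leq k\leq l\}}|f_0(y)|^s\,|g_0(y)|\,dy\qquad(s>0)
\]
is a rational function of $p^{-s}$, and the degrees of its numerator and denominator are bounded independently of $p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s>n$, the integrand in Theorem~\ref{thm:formula} is at most $1$ and $V_p$ has measure at most $1$. So $\zeta_{G,p}(s)$ converges, and in particular its coefficients are finite. The integral is $Z_p(s-n)$ for the data
\[
f_0=D,\qquad g_0=\prod_{i=1}^n b_{ii}^{\,i-1}c_{ii}^{\,n-i},\qquad f_k=D^N,\qquad g_k=F_k\quad(1\leq k\leq l),
\]
which do not depend on $p$. Apply Theorem~\ref{thm:cone}. Replacing $s$ by $s-n$ only rescales the variable $p^{-s}$, and the factor in front of the integral is a polynomial of degree $2n$ in $p^{-s}$. The theorem follows.
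\end{proof}

\end{document}
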